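# Short proofs of Safarov's theorems on the Dirichlet and Neumann counting functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safarov extended Friedlander's formula for the difference of the Neumann and Dirichlet counting functions to abstract quadratic forms, without compactness or regularity assumptions. He also determined how the eigenvalues of his abstract Dirichlet-to-Neumann operator cross zero. We give short, self-contained proofs of both theorems in full generality. The first follows by computing the rank of one linear map. The second follows from an explicit inverse whose singular part is a multiple of a difference of two orthogonal projections. The proofs also give the slopes of the crossing eigenvalues and remove a hypothesis from Safarov's formula for spectral gaps.

## 1. Statements and background

### 1.1. Setting

Let $H$ be an infinite-dimensional separable complex Hilbert space with inner product $(\cdot,\cdot)$. Let $\mathbf a$ be a closed form with dense domain $V=V_N$, such that $\mathbf a[u]\ge c\|u\|^2$ for some $c>0$. We regard $V$ as a Hilbert space with inner product $\mathbf a$. Let $V_D$ be a closed subspace of $V$ that is dense in $H$.

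The symbol $\bullet$ stands for $N$ or $D$, and $A_\bullet$ is the self-adjoint operator in $H$ generated by $\mathbf a$ on $V_\bullet$. For $\lambda\in\mathbb R$ put
$$
N_\bullet(\lambda)=\dim\chi_{(-\infty,\lambda)}(A_\bullet)H,\qquad E_\bullet(\lambda)=\ker(A_\bullet-\lambda),
$$
$$
n_{ND}(\lambda)=\dim\big(E_N(\lambda)\cap E_D(\lambda)\big),\qquad
n_\bullet(\lambda)=\dim\frac{E_\bullet(\lambda)}{E_N(\lambda)\cap E_D(\lambda)} .
$$
Dimensions take values in $\{0,1,2,\dots,\infty\}$. Define
$$
q_\lambda[u,v]=\mathbf a[u,v]-\lambda(u,v),\qquad
G_\lambda=\{u\in V:\ q_\lambda[u,v]=0\text{ for all }v\in V_D\}.
$$
The abstract Dirichlet-to-Neumann operator is the bounded self-adjoint operator $B_\lambda$ on $(G_\lambda,\mathbf a)$ given by
$$
\mathbf a[B_\lambda u,v]=q_\lambda[u,v],\qquad u,v\in G_\lambda .
$$
Its negative spectral subspace is $G_\lambda^-=\chi_{(-\infty,0)}(B_\lambda)G_\lambda$. These are the objects of [S], where $V_N$ and $V_D$ are called $H^1$ and $H^1_0$.

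### 1.2. The theorems

The paper [S] has two main theorems.

**Theorem A** (counting formula, [S, Theorem 1.7]). *If $\lambda<\inf\sigma_{\rm ess}(A_D)$, then*
$$
N_N(\lambda)=N_D(\lambda)+n_D(\lambda)+\dim G_\lambda^- .
$$

Here $\lambda$ may be an eigenvalue of either operator, and it may lie in or above the essential spectrum of $A_N$.

**Theorem B** (crossings, [S, Theorem 1.3]). *Let $\lambda\notin\sigma_{\rm ess}(A_N)\cup\sigma_{\rm ess}(A_D)$. For every sufficiently small $\varepsilon>0$ there is $\delta>0$ such that $\sigma(B_\mu)\cap(-\varepsilon,\varepsilon)$ consists, counting multiplicity, of*

1. *$n_N(\lambda)+n_D(\lambda)+n_{ND}(\lambda)$ zero eigenvalues if $\mu=\lambda$;*
2. *$n_D(\lambda)$ negative and $n_N(\lambda)$ positive eigenvalues if $\lambda-\delta<\mu<\lambda$;*
3. *$n_N(\lambda)$ negative and $n_D(\lambda)$ positive eigenvalues if $\lambda<\mu<\lambda+\delta$.*

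### 1.3. Known proofs

Friedlander [Fr] proved the counting formula for the Laplacian on domains with sufficiently smooth boundary. See also Mazzeo [M] and, for Lipschitz domains, Arendt and Mazzeo [AM]. These arguments use boundary traces and discreteness of the spectrum. Filonov [Fi] found a test-space argument that needs no boundary regularity and yields the inequality "$\ge$" in Theorem A.

Theorem A is also related to the index formulas for restricted quadratic forms, which go back at least to Hestenes [H]. The following versions each cover part of it:

- Biliotti, Mercuri and Piccione [BMP, Theorem 3.10] treat essentially positive forms, which here means $\lambda<\inf\sigma_{\rm ess}(A_N)$.
- The Schur complement formula, as given by Berkolaiko and Kuchment [BK], requires a kernel inclusion, which here means $n_D(\lambda)=0$.
- Tran and Zhou [TZ] treat restrictions to subspaces of finite codimension.

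The only proofs I know of Theorems A and B in full generality are Safarov's.

His proof of Theorem A combines Filonov's inequality with a reverse inequality. The latter uses a maximal operator, oblique projections on its domain, and a Green-type identity for those projections [S, §§2.4, 3.2, 3.6].

His proof of Theorem B first shows that $G_\mu$, with common eigenvectors removed, depends analytically on $\mu$, and that $0\notin\sigma_{\rm ess}(B_\lambda)$. Each step needs a singular-sequence argument. He then transports two families of test vectors from $G_\lambda$ to $G_\mu$ and estimates their spectral components to second order [S, §§2, 3.1, 3.3, 3.4].

### 1.4. What is new

**Theorem A.** We compute the rank of the Neumann spectral projection on one subspace. The kernel computation is Filonov's argument. The reverse inequality becomes a single application of the Riesz representation theorem, which replaces the maximal operator, the oblique projections and the Green identity.

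**Theorem B.** Here the route is different and the saving is larger. Although $B_\mu$ acts on a space that moves with $\mu$, the operator $B_\mu^{-1}\oplus0$ acts on the fixed space $V$. It equals a function of $A_N$ minus a function of $A_D$, and the theorem can be read off from its pole. No continuity of $G_\mu$, singular sequences or transported test vectors are needed.

The inverse formula is a version of Krein's resolvent formula; compare [Po] and [S, (3.17)]. Safarov derives his version afterwards, using his lemmas to invert $B_\mu$. We prove it directly and use it as the starting point. Reading off large eigenvalues from a pole is a standard device, familiar from the Birman–Schwinger principle.

**Two refinements.** The proof of Theorem B gives the slopes of the small eigenvalues, in formula (4) below. The proof of Theorem A gives [S, Corollary 1.6] without its hypothesis on $\sigma_{\rm ess}(A_N)$; this is Theorem C in Section 4.

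We use only elementary Hilbert space theory, the spectral theorem and the min–max principle. No result of the cited papers is used. Sections 2 and 3 are independent.

## 2. Proof of Theorem A

Fix $\lambda\notin\sigma_{\rm ess}(A_D)$ and omit it from the notation. Put
$$
Q=\chi_{(-\infty,\lambda)}(A_N),\quad X=QH,\quad
F=\chi_{(-\infty,\lambda]}(A_D)H,\quad W=V_D\cap\chi_{(\lambda,\infty)}(A_D)H .
$$
The spectral theorem for $A_N$, $A_D$ and $B$ gives the signs of $q$.

- **(N)** $-q$ is an inner product on $X$. If $u\in V$ and $Qu=0$, then $u$ is $q$-orthogonal to $X$ and $q[u]\ge0$, with equality only for $u\in E_N$.
- **(D)** $V_D$ is the $q$-orthogonal sum of $F$ and $W$. On $F$ we have $q\le0$, with equality only on $E_D$. On $W$ the form $q$ is an inner product equivalent to $\mathbf a$, because $A_D$ has no spectrum in some interval $(\lambda,\lambda+\eta)$.
- **(G)** $q<0$ on $G^-\setminus\{0\}$, and $q[h]\ge0$ for every $h\in G$ that is $q$-orthogonal to $G^-$.

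Recall that $G$ is, by definition, the $q$-orthogonal complement of $V_D$. Consider the map
$$
\Phi:F\times G^-\to X,\qquad \Phi(f,g)=Q(f+g).
$$

**Lemma 1.** (i) *$\ker\Phi=(E_N\cap E_D)\times\{0\}$.*

(ii) *No nonzero vector of $X$ is $q$-orthogonal to $\operatorname{ran}\Phi$.*

*Proof.* (i) If $Q(f+g)=0$, then
$$
0\le q[f+g]=q[f]+q[g]\le0 .
$$
The equality cases in (G), (D) and (N) give $g=0$ and $f\in E_D\cap E_N$. Conversely, $Q$ vanishes on $E_N$.

(ii) Let $x\in X$ be $q$-orthogonal to $\operatorname{ran}\Phi$. By (N), it is then $q$-orthogonal to $F$ and $G^-$. The Riesz theorem in $(W,q)$ gives $w\in W$ such that $h=x-w$ is $q$-orthogonal to $W$.

Both $x$ and $w$ are $q$-orthogonal to $F$ and $G^-$. Hence $h$ is $q$-orthogonal to $F+W=V_D$ and to $G^-$. Thus $h\in G$ and $q[h]\ge0$, so
$$
q[x]=q[w]+q[h]\ge0 .
$$
By (N), $x=0$. ∎

Now let $\lambda<\inf\sigma_{\rm ess}(A_D)$. Then $\dim F=N_D+n_D+n_{ND}$ is finite, and (i) gives
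$$
\operatorname{rank}\Phi=N_D+n_D+\dim G^- .
$$
If this rank is infinite, so is $\dim X$. If it is finite, then $\Phi$ is onto by (ii), since $-q$ is an inner product on $X$. In both cases $\operatorname{rank}\Phi=\dim X=N_N$. This proves Theorem A. ∎

## 3. Proof of Theorem B

In this section orthogonality, self-adjointness and operator norms refer to $(V,\mathbf a)$.

### 3.1. The inverse of $B_\mu$

Let $\Pi_\bullet$ be the orthogonal projection of $V$ onto $V_\bullet$, so that $\Pi_N=I$. The map $A_\bullet^{1/2}:V_\bullet\to H$ is unitary and commutes with functions of $A_\bullet$. Hence, for a real Borel function $\varphi$ bounded on $\sigma(A_\bullet)$, the operator $\varphi(A_\bullet)\Pi_\bullet$ is self-adjoint on $V$, with norm at most $\sup_{\sigma(A_\bullet)}|\varphi|$.

For $\mu\notin\sigma_{\rm ess}(A_N)\cup\sigma_{\rm ess}(A_D)$ we may therefore define
$$
S_\bullet(\mu)=\varphi_\mu(A_\bullet)\Pi_\bullet,\qquad
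\varphi_\mu(t)=\frac{t}{t-\mu}\quad(t\ne\mu),\qquad \varphi_\mu(\mu)=0 .
$$
Then
$$
q_\mu[S_\bullet(\mu)f,v]=\mathbf a[f,v]\qquad\text{for } f\in V\ominus E_\bullet(\mu),\ v\in V_\bullet. \tag{1}
$$
Indeed, replacing $f$ by $\Pi_\bullet f$ changes neither side. For $f\in V_\bullet$, the identity follows from the spectral theorem, since $(t-\mu)\varphi_\mu(t)=t$ for $t\neq\mu$.

**Lemma 2.** *Let $\mu$ be as above and let $Z=E_N(\mu)+E_D(\mu)$. Then $\ker B_\mu=Z$, and $B_\mu$ is boundedly invertible on $G_\mu\ominus Z$. If $Z=\{0\}$, then on $V=G_\mu\oplus G_\mu^\perp$ we have*
$$
B_\mu^{-1}\oplus0=S_N(\mu)-S_D(\mu). \tag{2}
$$

*Proof.* Omit $\mu$ and put $M=S_N-S_D$. Since $q[E_N,V]=0$ and $E_D\subset G\cap V_D$, we have $Z\subset\ker B$. Thus $\operatorname{ran}B\subset G\ominus Z$.

Let $f\in V\ominus Z$. Subtracting the two identities (1) gives $q[Mf,v]=0$ for $v\in V_D$, so $Mf\in G$. Since $S_Df\in V_D$ is $q$-orthogonal to $G$,
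$$
\mathbf a[BMf,g]=q[Mf,g]=q[S_Nf,g]=\mathbf a[f,g]\qquad(g\in G).
$$
In particular, $BMf=f$ for $f\in G\ominus Z$. Hence $\operatorname{ran}B=G\ominus Z$. As $B$ is self-adjoint and $Z$ is finite-dimensional, the first two assertions follow.

If $Z=\{0\}$, we have shown that $M=B^{-1}$ on $G$ and that $\operatorname{ran}M\subset G$. Being self-adjoint, $M$ then vanishes on $G^\perp$. ∎

Lemma 2 with $\mu=\lambda$ proves part 1 of Theorem B, because $\dim Z=n_N(\lambda)+n_D(\lambda)+n_{ND}(\lambda)$.

### 3.2. The pole at $\lambda$

Write $E_\bullet=E_\bullet(\lambda)$ and $n_\bullet=n_\bullet(\lambda)$. Let $P_\bullet=\chi_{\{\lambda\}}(A_\bullet)\Pi_\bullet$ be the orthogonal projection of $V$ onto $E_\bullet$, and put
$$
J=P_N-P_D .
$$

**Lemma 3.** *$J$ has exactly $n_N$ positive and $n_D$ negative eigenvalues.*

*Proof.* We have $J=P_N'-P_D'$, where $P'_\bullet$ projects orthogonally onto $E'_\bullet=E_\bullet\ominus(E_N\cap E_D)$ and has rank $n_\bullet$. Since $-P_D'\le J\le P_N'$, there are at most $n_N$ positive and at most $n_D$ negative eigenvalues. Since $E_N'\cap E_D'=\{0\}$, the equation $Ju=0$ forces $P_N'u=P_D'u=0$. Hence $\operatorname{rank}J=\dim(E_N'+E_D')=n_N+n_D$, and both bounds are attained. ∎

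Choose $d>0$ so that neither $A_N$ nor $A_D$ has spectrum in $(\lambda-d,\lambda+d)\setminus\{\lambda\}$. Let $0<|\mu-\lambda|<d/2$. At every point $t\ne\lambda$ of either spectrum, $|\varphi_\mu(t)|\le2+2|\lambda|/d$. Separating the point $t=\lambda$ in (2) therefore gives
$$
B_\mu^{-1}\oplus0=\frac{\lambda}{\lambda-\mu}\,J+R(\mu),\qquad \|R(\mu)\|\le C:=4+\frac{4|\lambda|}{d}. \tag{3}
$$

Let $\tau_1,\dots,\tau_r$ be the nonzero eigenvalues of $J$, where $r=n_N+n_D$. If $r>0$, then $\lambda$ is an eigenvalue, so $\lambda>0$. Take $\mu$ so close to $\lambda$ that all the numbers $\lambda\tau_j/(\lambda-\mu)$ have modulus greater than $2C$.

Adding $R(\mu)$ moves each min–max value, counted from the top or from the bottom, by at most $C$. For the first term on the right of (3), these values are the numbers $\lambda\tau_j/(\lambda-\mu)$ and zeros. Consequently, the spectrum of $B_\mu^{-1}$ outside $[-C,C]$ consists of exactly $r$ eigenvalues, the $j$-th lying within $C$ of $\lambda\tau_j/(\lambda-\mu)$.

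Taking reciprocals, we find that $\sigma(B_\mu)\cap(-1/C,1/C)$ consists of exactly $r$ eigenvalues
$$
\nu_j(\mu)=\frac{\lambda-\mu}{\lambda\,\tau_j}+O\big((\lambda-\mu)^2\big),\qquad j=1,\dots,r. \tag{4}
$$
Fix $0<\varepsilon\le1/C$. For $\mu$ close enough to $\lambda$, each $\nu_j(\mu)$ lies in $(-\varepsilon,\varepsilon)$ and has the sign of $(\lambda-\mu)\tau_j$. Lemma 3 now gives parts 2 and 3. This proves Theorem B. ∎

## 4. A by-product: spectral gaps

This section is not needed for Theorems A and B. Safarov deduces a formula for common gaps of the two essential spectra from Theorem B and the analyticity of $G_\mu$. Lemma 1 gives it under a weaker hypothesis. The argument follows the idea of counting eigenvalues in gaps by the index of a pair of projections; see [Pu].

**Theorem C.** *If $\alpha<\beta$ and $[\alpha,\beta]\cap\sigma_{\rm ess}(A_D)=\varnothing$, then*
$$
\dim G_\beta^-+n_D(\beta)+\dim\chi_{(\alpha,\beta)}(A_D)H
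=\dim G_\alpha^-+n_N(\alpha)+\dim\chi_{(\alpha,\beta)}(A_N)H .
$$

The common eigenvectors with eigenvalues in $(\alpha,\beta)$ contribute the same finite number to both sides. Cancelling it gives the formula of [S, Corollary 1.6], where $[\alpha,\beta]$ is also required to avoid $\sigma_{\rm ess}(A_N)$.

*Proof.* **Step 1.** In the notation of Section 2, we claim that for $\lambda\notin\sigma_{\rm ess}(A_D)$ the map $Q:F\to X$ has kernel of dimension $n_{ND}$ and cokernel of dimension $\dim G^-$.

Lemma 1(i) identifies the kernel. It also shows that $QF$ has codimension $\dim G^-$ in $\operatorname{ran}\Phi$. So it suffices to prove that $\Phi$ is onto when $\dim G^-<\infty$.

Let $F'=\chi_{(-\infty,\lambda)}(A_D)H$. Since $\lambda\notin\sigma_{\rm ess}(A_D)$, there is $\gamma>0$ such that
$$
\gamma\|f\|^2\le-q[f]\le-q[Qf]\le|\lambda|\,\|f\|^2\qquad(f\in F'),
$$
where the middle inequality follows from (N). Thus $QF'$ is complete for the inner product $-q$. Its finite-dimensional extension $\operatorname{ran}\Phi$ is also complete. The projection theorem and Lemma 1(ii) give $\operatorname{ran}\Phi=X$, as claimed.

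**Step 2.** For a linear map $T$ with finite-dimensional kernel, put
$$
\iota(T)=\dim\operatorname{coker}T-\dim\ker T\in\mathbb Z\cup\{+\infty\}.
$$
Restoring subscripts, we compute $\iota(T)$ in two ways for $T=Q_\beta:F_\alpha\to X_\beta$.

First, $T$ is the restriction of $Q_\beta:F_\beta\to X_\beta$ to a subspace of finite codimension. Step 1 gives
$$
\iota(T)=\dim G_\beta^--n_{ND}(\beta)+\dim\chi_{(\alpha,\beta]}(A_D)H .
$$

Second, $X_\beta=X_\alpha\oplus Y$, where $Y=\chi_{[\alpha,\beta)}(A_N)H$. Put $T_0=Q_\alpha T:F_\alpha\to X_\alpha$, which is the map of Step 1 at $\alpha$. The sequence
$$
0\to\ker T\to\ker T_0\xrightarrow{\,T\,}Y\to\operatorname{coker}T\xrightarrow{\,Q_\alpha\,}\operatorname{coker}T_0\to0
$$
is exact, and both kernels in it are finite-dimensional. Hence
$$
\iota(T)=\iota(T_0)+\dim Y=\dim G_\alpha^--n_{ND}(\alpha)+\dim\chi_{[\alpha,\beta)}(A_N)H .
$$
Equating the two expressions proves the theorem. ∎
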